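\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CK}{\mathcal K}
\newcommand{\CW}{\mathcal W}
\newcommand{\ve}{{\vec\epsilon}}
\newcommand{\va}{{\vec\alpha}}
\newcommand{\vb}{{\vec\beta}}
\newcommand{\vt}{{\vec t}}
\newcommand{\vs}{{\vec s}}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\unorm}[1]{\lVert #1\rVert_{\mathrm u}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{HKthm}{Decomposition Theorem (Host and Kra)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
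\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniform approximation of dual functions]{Uniform approximation of dual functions with an optimal number of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra showed that the translates of a dual function of level $d+1$ on a compact abelian group agree, on each cell of a partition of bounded size, with functions of bounded norm in the Fourier algebra of order $d$. Their error is dominated by a function of $L^2$ norm at most $\delta$. For $d\geq2$, we show that the error can be made at most $\delta$ at every point with $\exp(O(\delta^{-1/d}))$ cells, and that this number of cells is optimal, even for the original statement. The integrability hypothesis is relaxed from $L^{2^d}$ to every $L^p$ above the critical exponent. A second, effective, theorem gives a uniform error with approximating functions in the unit ball of the algebra and $\exp(O(\delta^{-2}))$ cells.
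\end{abstract}

\maketitle

\section{Introduction}

The uniformity norms $U(d)$ originate in Gowers's proof~\cite{Go} of Szemer\'edi's Theorem, and the dual functions attached to them were a central tool for Green and Tao~\cite{GT} in their work on progressions in the primes. The Inverse Theorem of Green, Tao, and Ziegler~\cite{GTZ} describes these functions in terms of nilpotent structures, as do its versions for compact abelian groups~\cite{Sz,CS}. Host and Kra~\cite{HK} proposed a description that stays within harmonic analysis on the group. They introduced Banach algebras $A(d)$, where $A(1)$ consists of the constants and $A(2)$ is the Fourier algebra. Their main result~\cite[Theorem~5.2]{HK} relates each level to the one below it (the notation is recalled in Section~\ref{sec:def}).

\begin{HKthm}
Given $d\geq1$ and $\delta>0$, there are constants $M$ and $C$ with the following property. Let $Z$ be a compact abelian group and let $\phi=\CD_{d+1}(f_\ve\colon\ve\in\wt V_{d+1})$, where $\norm{f_\ve}_{2^d}\leq1$ for all $\ve$. Then one can find an almost uniform partition $(X_1,\dots,X_m)$ of $Z$ with $m\leq M$, a function $\rho$ with $\norm\rho_2\leq\delta$, and functions $\phi_i^{(t)}$ with $\norm{\phi_i^{(t)}}_\infty\leq1$ and $\norm{\phi_i^{(t)}}_{A(d)}\leq C$, such that
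\begin{equation}\label{eq:HK}
\Bigl|\phi(x+t)-\sum_{i=1}^m1_{X_i}(x)\phi_i^{(t)}(x)\Bigr|\leq\rho(x)\qquad(x,t\in Z).
\end{equation}
\end{HKthm}

The proof in~\cite{HK} uses a regularity lemma. No bound for $M$ is stated, and the argument gives $C=M^{2^d-1}$. Host and Kra observe that for $d=1$, Fourier series allow one to take $\rho$ constant.

We determine the true size of $M$ and remove the exceptional set on which $\rho$ is large. For every $d\geq2$, Theorem~\ref{th:main} gives the decomposition with
\[
\rho\equiv\delta\qquad\text{and}\qquad M\leq\exp\bigl(O(\delta^{-1/d})\bigr).
\]
It assumes only that the $f_\ve$ lie in the unit ball of $L^p$ for some $p>(2^{d+1}-1)/(d+1)$, and it is false below this exponent. Theorem~\ref{th:lower} shows that $M\geq\exp(c\delta^{-1/d})$ is necessary for small $\delta$, even in the original statement and whatever the value of $C$. The case $d=1$ is exceptional: there the correct order of $\log M$ is $\delta^{-2}$.

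The constant $C$ of Theorem~\ref{th:main} comes from a compactness argument and is not explicit. Theorem~\ref{th:one} is an effective counterpart. Under the original hypothesis, it gives
\[
\rho\equiv\delta,\qquad C=1,\qquad M\leq\exp\bigl(O(\delta^{-2})\bigr).
\]
Here the cells may have unequal sizes. For $d\geq2$ they can be equalized at the cost of replacing $1$ by a constant that depends only on $d$.

For $U(3)$ and vector spaces over a fixed finite field, Peluse~\cite{Pe} has proved a Bogolyubov type approximation of dual functions by functions that are constant on quadratic level sets; see also~\cite{QB}. Our results hold for all orders and all compact abelian groups, and do not use an inverse theorem. Uniform approximation should not be taken for granted in this subject. Bri\"et and Labib~\cite{BL} and Bri\"et and Green~\cite{BG} showed that dual functions and correlation sequences associated with arithmetic progressions need not be uniformly approximable by polynomial phases or by nilsequences.

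Our starting point is that a translate of a dual function is an average of fixed functions with coefficients of lower order. This is the idea behind Tao's uniformly almost periodic functions~\cite{T}. Sampling such an average at random, in the manner of Maurey or of Croot and Sisask~\cite{CrS}, gives an approximation for most $x$. To obtain one for every $x$, we sample along a sum of independent random sets (Section~\ref{sec:sampling}). This adapts Viola's theorem~\cite{V}, which builds on work of Bogdanov, Viola, and Lovett, that a sum of $d$ small-bias generators fools polynomials of degree $d$. For the optimal number of cells we also need Szegedy's decomposition into rank one modules~\cite{Sz2,Sz3,Sz}, which we prove in the required form in Section~\ref{sec:kernels}. The exponent $1/d$ arises because the uniform norms of the components of a dual function form a sequence in $\ell^{1/(d+1)}$.

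\section{Cubic convolutions: definitions and elementary bounds}\label{sec:def}

\subsection{Notation}
We mostly keep the notation of~\cite{HK}. Thus $Z$ is a compact abelian group with Haar probability measure $\mu$, integrals are denoted by $\E$, and $f_t(x)=f(x+t)$. Sets and functions are measurable, and functions are real valued unless we say otherwise. A partition of $Z$ into $m$ cells is \emph{almost uniform} if $Z$ is infinite and all cells have measure $1/m$, or if $Z$ is finite and the cardinalities of the cells differ by at most one. Implied constants may depend on $d$, and on $p$ when it is present.

Let $V_k=\{0,1\}^k$ and $\wt V_k=V_k\setminus\{\vec0\}$. Two vertices are \emph{adjacent} if they differ in exactly one coordinate. A vertex is \emph{odd} or \emph{even} according to the sum of its coordinates. The \emph{cubic convolution product} of a family $(f_\ve\colon\ve\in\wt V_k)$ is
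\[
\CD_k(f_\ve)(x)=\E_{\vt\in Z^k}\prod_{\ve\in\wt V_k}f_\ve(x+\ve\cdot\vt).
\]
We use the same formula for complex functions. The \emph{dual function} $\CD_kf$ is obtained by placing $f$ at the odd vertices and $\bar f$ at the even ones, so that $\E(\bar f\,\CD_kf)=\norm f_{U(k)}^{2^k}$. Finally, set
\[
p_d=\frac{2^{d+1}-1}{d+1}.
\]
We have $p_d<2^d$ for $d\geq1$, and $p_d>2$ for $d\geq2$.

\subsection{The algebra $A(d)$ and good sets}
The norm $\norm g_{A(d)}$ is the infimum of $\sum_j\prod_\ve\norm{f_{j,\ve}}_{2^{d-1}}$ over all representations $g=\sum_j\CD_d(f_{j,\ve})$. By~\cite[Section~4]{HK}, the functions of finite norm form a Banach algebra of continuous functions, and
\begin{equation}\label{eq:Ad}
\begin{gathered}
\norm g_\infty\leq\norm g_{A(d)},\qquad\norm{gg'}_{A(d)}\leq\norm g_{A(d)}\norm{g'}_{A(d)},\\
|\E fg|\leq\norm f_{U(d)}\norm g_{A(d)}.
\end{gathered}
\end{equation}
Translations act isometrically and continuously on $A(d)$, since they do so on $L^{2^{d-1}}$. We define the norm of a complex function as the sum of the norms of its real and imaginary parts. Then~\eqref{eq:Ad} remains true, and $\norm{\CD_d(f_\ve)}_{A(d)}\leq2^{2^d}\prod\norm{f_\ve}_{2^{d-1}}$ for complex $f_\ve$.

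\begin{definition}
A set $X\subset Z$ is \emph{$(\delta,C)$-good} for a function $\phi$ if for every $t\in Z$ there is a real function $\psi^{(t)}$ on $Z$ with $\norm{\psi^{(t)}}_\infty\leq1$, $\norm{\psi^{(t)}}_{A(d)}\leq C$, and
\[
|\phi(x+t)-\psi^{(t)}(x)|\leq\delta\quad\text{for every }x\in X.
\]
\end{definition}

Subsets of good sets are good. Hence a cover of $Z$ by $m$ good sets yields a partition satisfying~\eqref{eq:HK} with $\rho\equiv\delta$.

\subsection{Elementary bounds}
For a single function, the following inequality is stated without proof in~\cite{HK}.

\begin{lemma}\label{lem:Lp}
For $k\geq1$ and $q=(2^k-1)/k$, we have $\sup_x|\CD_k(f_\ve)(x)|\leq\prod_\ve\norm{f_\ve}_q$.
\end{lemma}

\begin{proof}
Call $B\subset\wt V_k$ a basis if it is a basis of the lattice $\Z^k$. In that case, for fixed $x$, the variables $x+\ve\cdot\vt$ with $\ve\in B$ are independent and have law $\mu$. We claim that there is a random basis containing each vertex of $\wt V_k$ with the same probability. This probability is then $1/q$.

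The claim is trivial for $k=1$. For $k\geq2$, consider two random bases. The first consists of a uniformly chosen vertex of the upper face $\{\epsilon_k=1\}$ and its $k-1$ neighbors in that face. It contains no lower vertex, and it contains each upper vertex with probability $k/2^{k-1}$. The second consists of the random basis of the lower face given by induction and a uniformly chosen upper vertex. It contains each nonzero lower vertex with probability $(k-1)/(2^{k-1}-1)$, and each upper vertex with the smaller probability $1/2^{k-1}$. A suitable mixture of the two proves the claim.

Let $\lambda_B$ be the probability of $B$. Then
\[
\prod_\ve|f_\ve(x+\ve\cdot\vt)|=\prod_B\Bigl(\prod_{\ve\in B}|f_\ve(x+\ve\cdot\vt)|^q\Bigr)^{\lambda_B},
\]
and we conclude by H\"older's Inequality and independence.
\end{proof}

\begin{lemma}\label{lem:control}
Let $f_\ve$, $\ve\in\wt V_k$, be complex functions bounded by $1$, and let $x\in Z$.
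\begin{enumerate}
\item For every $\va\in\wt V_k$, we have $|\CD_k(f_\ve)(x)|\leq\norm{f_\va}_{U(k)}$.
\item If $\va,\vb\in\wt V_k$ are adjacent, then $|\CD_k(f_\ve)(x)|\leq\E_t\norm{f_{\va,t}f_\vb}_{U(k-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\alpha_1=1$. Put $\lambda_j(\ve)=\epsilon_j$ if $\alpha_j=1$, and $\lambda_j(\ve)=\epsilon_1-\epsilon_j$ if $\alpha_j=0$. This system of forms is unimodular, so a measure preserving change of variables gives $\ve\cdot\vt=\sum_j\lambda_j(\ve)s_j$. All the forms equal $1$ at $\va$, and at every other vertex at least one of them vanishes. The average therefore has the form $\E_\vs f_\va(x+s_1+\dots+s_k)\prod_jb_j(\vs)$, where $|b_j|\leq1$ and $b_j$ does not depend on $s_j$. The usual $k$ applications of the Cauchy-Schwarz Inequality bound it by $\norm{f_\va}_{U(k)}$.

(2) We may assume that $\va$ and $\vb$ differ in the last coordinate. Apply (1) to the inner product in the identity
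\[
\CD_k(f_\ve)(x)=\E_tf_{\vec01}(x+t)\,\CD_{k-1}(f_{\ve0}f_{\ve1,t}\colon\ve\in\wt V_{k-1})(x).\qedhere
\]
\end{proof}

\subsection{A factorization}\label{subsec:factor}
Let $\phi=\CD_{d+1}(f_\ve)$ with $f_\ve\in L^{2^d}$, and write $f_*=f_{\vec01}$. For $i=0,1$, define $G_i\colon Z\to L^2(Z^d)$ by
\[
G_i(x)(\vs)=\prod_{\ve\in\wt V_d}f_{\ve i}(x+\ve\cdot\vs).
\]
For $i,j\in\{0,1\}$ and $a\in Z$, we have
\begin{equation}\label{eq:gram}
\E_\vs\,G_i(x+a)(\vs)\,G_j(x)(\vs)=\CD_d(f_{\ve i,a}f_{\ve j}\colon\ve\in\wt V_d)(x).
\end{equation}
Lemma~\ref{lem:Lp}, applied to the functions $|f_{\ve i}|^2$, gives $\norm{G_i(x)}\leq\prod_\ve\norm{f_{\ve i}}_{2^d}$. By multilinearity, $G_i$ is continuous. Setting
\[
K(x,y)=\E_\vs\,G_0(x)(\vs)\,G_1(y)(\vs),\qquad F=\E_yf_*(y)G_1(y),
\]
we obtain
\begin{equation}\label{eq:factor}
\phi(x)=\E_yK(x,y)f_*(y)=\E_\vs\,G_0(x)(\vs)F(\vs).
\end{equation}
We call $K$ the \emph{kernel of the family}. It does not involve $f_*$. If all $\norm{f_\ve}_{2^d}\leq1$, then~\eqref{eq:gram} shows that $x\mapsto K(x+t,x+u)$ lies in the unit ball of $A(d)$ for all $t,u\in Z$.

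\section{Sampling}\label{sec:sampling}

\subsection{Maps of level $k$}

\begin{definition}
Let $G$ be a continuous map from $Z$ to the unit ball of a real Hilbert space. It has \emph{level $0$} if it is constant. Once level $k$ is defined, let $\CC_k$ be the set of functions $x\mapsto\langle G(x),\xi\rangle$ with $G$ of level $k$ and $\norm\xi\leq1$. The map $G$ has \emph{level $k+1$} if $x\mapsto\langle G(x+a),G(x)\rangle$ belongs to $\CC_k$ for every $a\in Z$.
\end{definition}

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item Translates and tensor products of maps of level $k$ have level $k$. The class $\CC_k$ is closed under translations and products.
\item A function in $\CC_k$, viewed as a map to $\R$, has level $k+1$. A map of level $k$ also has level $k+1$.
\item If $\norm{f_\ve}_{2^d}\leq1$ for all $\ve\in\wt V_{d+1}$, then $G_0$ and $G_1$ have level $d$, and $\CD_{d+1}(f_\ve)\in\CC_d$.
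\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows by induction, since inner products multiply under tensor products. If $g\in\CC_k$, then $g_ag\in\CC_k$ by (1). This proves the first part of (2). It follows that $\CC_k\subset\CC_{k+1}$, which gives the second part. For (3), note that $\CD_1f=\E f\in\CC_0$ when $\norm f_1\leq1$, and argue by induction using~\eqref{eq:gram} and~\eqref{eq:factor}.
\end{proof}

\subsection{Sums of random sets}
The next result is our analog of Viola's theorem. Note that the supremum over $x$ is inside the expectation. We write $\mathbf E$ for expectation over auxiliary random choices.

\begin{proposition}\label{prop:sample}
Let $\nu_1,\dots,\nu_k$ be independent random measures, each of which is the empirical measure of $\ell$ independent points of law $\mu$. Let $\nu=\nu_1*\dots*\nu_k$. For every map $G$ of level $k$,
\[
\mathbf E\,\sup_{x\in Z}\Bigl\|\int G(x+u)\,d\nu(u)-\E G\Bigr\|\leq5\ell^{-1/2^k}.
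\]
The same bound therefore holds for every function in $\CC_k$.
\end{proposition}

\begin{proof}
Let $e_k$ be the supremum of the left hand side over all $G$ of level $k$, so that $e_0=0$. For $k\geq1$, put $\nu'=\nu_1*\dots*\nu_{k-1}$ and $\sigma=\nu_k-\mu$. Define
\[
R(x)=\Bigl\|\int G(x+u)\,d\sigma(u)\Bigr\|^2=\iint g_{u,u'}(x)\,d\sigma(u)\,d\sigma(u'),
\]
where $g_{u,u'}(x)=\langle G(x+u),G(x+u')\rangle$ belongs to $\CC_{k-1}$. For each $x$, independence gives $\mathbf E\,R(x)\leq1/\ell$. By convexity, for every $x$ we have
\begin{multline*}
\Bigl\|\int G(x+u)\,d\nu(u)-\E G\Bigr\|^2\leq\int R(x+v)\,d\nu'(v)\\
\leq\E R+\iint\sup_y\Bigl|\int g_{u,u'}(y+v)\,d\nu'(v)-\E g_{u,u'}\Bigr|\,d|\sigma|(u)\,d|\sigma|(u').
\end{multline*}
The last expression does not depend on $x$. The measure $\nu'$ is independent of $\sigma$, and $|\sigma|$ has mass at most $2$. Taking expectations gives $e_k^2\leq1/\ell+4e_{k-1}$, and the bound follows by induction.
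\end{proof}

\subsection{Finitely many generators}
We deduce that the translates of $\phi$ are uniformly close to an $A(d)$-module with polynomially many generators.

\begin{proposition}\label{prop:module}
Let $d\geq1$ and $0<\eta\leq1/2$. Let $\phi=\CD_{d+1}(f_\ve)$ with $\norm{f_\ve}_{2^d}\leq1$ for all $\ve$. There exist a continuous function $h$ and points $u_1,\dots,u_N\in Z$, where $N$ is a power of $2$ and $5\eta^{-2}\leq N\leq\eta^{-O(1)}$, such that for every $x\in Z$,
\begin{equation}\label{eq:module}
\frac1N\sum_jh(x+u_j)^2\leq1+\eta,\quad
\Bigl\|F-\frac1N\sum_jh(x+u_j)G_1(x+u_j)\Bigr\|\leq2\eta.
\end{equation}
In particular, for all $x,t\in Z$,
\[
\Bigl|\phi(x+t)-\frac1N\sum_jh(x+u_j)K(x+t,x+u_j)\Bigr|\leq2\eta.
\]
\end{proposition}

\begin{proof}
Define a contraction $T\colon L^2(Z)\to L^2(Z^d)$ by $Tg=\E_yg(y)G_1(y)$. Then $F=Tf_*$ and $T^*\xi(y)=\langle G_1(y),\xi\rangle$. Let $h$ be the projection of $f_*$ on the spectral subspace of $T^*T$ associated with $[\eta^2,1]$. We have $\norm h_2\leq1$ and $\norm{F-Th}\leq\eta$. Moreover $h=T^*\xi$, where $\xi=T(T^*T)^{-1}h$ has norm at most $1/\eta$. Thus $\eta h\in\CC_d$.

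By Lemma~\ref{lem:level}, the maps $\eta^2h^2$ and $\eta hG_1$ have level $d+1$. Their means are $\eta^2\norm h_2^2$ and $\eta Th$. Let $\ell$ be the least power of $2$ with $10\ell^{-1/2^{d+1}}\leq\eta^3$. By Proposition~\ref{prop:sample}, there is a choice of $\nu$ for which both sampling errors are at most $\eta^3$ at every point. List the $N=\ell^{d+1}$ atoms of $\nu$, with multiplicity, as $u_1,\dots,u_N$. This gives~\eqref{eq:module}. The last statement follows by pairing with $G_0(x+t)$.
\end{proof}

\section{Kernels and their components}\label{sec:kernels}

In this section, functions are complex valued. Proposition~\ref{prop:components} below is a form of Szegedy's higher order Fourier decomposition. The use of kernels with diagonals of lower order comes from~\cite{Sz2} (see also~\cite{CGS}), and the vanishing of mixed cubic convolutions appears in~\cite[Section~2.2]{Sz3}. We give a direct proof because we need a statement in terms of $A(d)$.

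\subsection{An algebra of kernels}
For a function $K$ on $Z\times Z$, write $K^{[t]}(x)=K(x+t,x)$. Let $\CB(Z)$ be the space of kernels such that $t\mapsto K^{[t]}$ is a continuous map from $Z$ to $A(d)$, with norm $\sup_t\norm{K^{[t]}}_{A(d)}$. This norm dominates the uniform norm. It is preserved by conjugation, by translation of either variable, and by the adjoint $K^*(x,y)=\overline{K(y,x)}$. It is submultiplicative for the pointwise product. It is also submultiplicative for the composition $(K\circ K')(x,y)=\E_zK(x,z)K'(z,y)$, because
\[
(K\circ K')^{[t]}=\E_u\,(K^{[t-u]})_u\,K'^{[u]}.
\]
By~\eqref{eq:gram}, the kernel of a family of bounded functions lies in $\CB(Z)$, with norm controlled by their bounds. We write $K_v$ for the kernel of the family defining $\CD_{d+1}v$, so that $K_vv=\CD_{d+1}v$.

\subsection{Passing to the limit}
Fix compact abelian groups $Z_n$ and a nonprincipal ultrafilter on the positive integers. Limits are taken along this ultrafilter, and ``for almost all $n$'' refers to it.

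A \emph{bounded function} is a uniformly bounded sequence $f=(f_n)$ of functions on the groups $Z_n$. Operations are performed term by term, and $L^p$ norms ($p<\infty$), inner products, and Gowers norms are defined as limits. Modulo sequences with $\norm f_2=0$, bounded functions form the space $L^\infty(\Omega)$, where $\Omega$ is the Loeb probability space of the sequence $(Z_n)$; see for example~\cite{Sz}. Let $H=L^2(\Omega)$. For a sequence, as opposed to its class, we also set
\[
\unorm f=\lim_n\,\sup_x|f_n(x)|.
\]
This can be larger than the essential supremum $\norm f_\infty$ on $\Omega$.

Let $H'$ be the Hilbert space obtained in the same way from the groups $Z_n\times Z_n$. The functions $(a\otimes\bar b)(x,y)=a(x)\overline{b(y)}$ span a closed subspace of $H'$, which we identify with the space of Hilbert-Schmidt operators on $H$. Every $K\in H'$ acts on $H$, with operator norm at most $\norm K_2$, by
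\[
\langle Kb,a\rangle=\langle K,a\otimes\bar b\rangle.
\]
Composition of kernels satisfies $\norm{K\circ K'}_2\leq\norm K_2\norm{K'}_2$ and so extends to $H'$.

Let $\CK_0$ be the set of sequences $(K_n)$ with $\sup_n\norm{K_n}_{\CB(Z_n)}<\infty$, and let $\CK$ be its closure in $H'$. Both are closed under composition and adjoints. For $K\in\CK_0$ and bounded $g$, we have $\unorm{Kg}\leq\unorm K\norm g_2$. Hence $K$ maps $H$ into $L^\infty(\Omega)$. If $K,K'\in\CK_0$, then $K\circ K'$ belongs to the subspace of Hilbert-Schmidt operators. Indeed, sampling $r$ values of $z$ approximates it, within $\unorm K\unorm{K'}r^{-1/2}$ in $H'$, by an average of $r$ products $K(x,z)K'(z,y)$.

\begin{lemma}\label{lem:edge}
Let $a$ and $b$ be bounded functions. Then $a\otimes\bar b$ is orthogonal to $\CK$ if and only if
\begin{equation}\label{eq:edge}
\lim_n\E_t\norm{a_{n,t}\bar b_n}_{U(d)}^{2^d}=0.
\end{equation}
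In this case $\unorm{\CD_{d+1}(f_\ve)}=0$ for every family of bounded functions in which two adjacent vertices of $\wt V_{d+1}$ carry $a$ and $\bar b$, or carry $\bar a$ and $b$.
\end{lemma}

\begin{proof}
The diagonals of $a\otimes\bar b$ are the functions $a_t\bar b$. Thus~\eqref{eq:edge} implies orthogonality, by~\eqref{eq:Ad}. Conversely, the kernel with diagonals $\CD_d(a_t\bar b)$ belongs to $\CK_0$, and its inner product with $a\otimes\bar b$ is the limit in~\eqref{eq:edge}. The last assertion follows from Lemma~\ref{lem:control}(2).
\end{proof}

\subsection{The components}

\begin{proposition}\label{prop:components}
There is an orthogonal decomposition $H=H_0\oplus\bigoplus_WW$ with the following properties, where $P_W$ is the projection on $W$.
\begin{enumerate}
\item Every element of $\CK_0$ vanishes on $H_0$.
\item Let $b\in W$. If $a\in W$, then $a\otimes\bar b\in\CK$. If $a\perp W$, then $a\otimes\bar b\perp\CK$.
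\item For bounded $f$ and $2\leq q<\infty$,
\[
\norm{P_Wf}_\infty\leq\norm f_\infty\quad\text{and}\quad\sum_W\norm{P_Wf}_q^q\leq\norm f_q^q.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Call a bounded function $v$ \emph{pure} if $\norm v_2=1$ and $v\otimes\bar v\in\CK$. The spaces $W$ are the closures of the spaces $\CK_0v$ with $v$ pure. Such a space is invariant under $\CK$ and contains $v=(v\otimes\bar v)v$. The identity
\begin{equation}\label{eq:sandwich}
K_1v\otimes\overline{K_2v}=K_1\circ(v\otimes\bar v)\circ K_2^*
\end{equation}
gives the first half of (2), and invariance gives the second.

Suppose that $a\in W$ and $a'\in W'$ are not orthogonal. For every $b\in W$, we have $\langle a',a\rangle b=(b\otimes\bar a)a'\in W'$. Thus $W\subset W'$, and by symmetry $W=W'$. Distinct spaces $W$ are therefore orthogonal. Let $H_0$ be the orthogonal complement of their sum.

To prove (1), suppose that $f\in H_0$ and $K\in\CK_0$ satisfy $Kf\neq0$. The positive Hilbert-Schmidt operator $S=K^*\circ K$ and its powers belong to $\CK$. Its eigenprojections for nonzero eigenvalues are limits, in Hilbert-Schmidt norm, of polynomials in $S$ without constant term, so they too belong to $\CK$. They have finite rank, their ranges consist of bounded functions, and one of them does not annihilate $f$.

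Among the orthogonal projections $P\in\CK$ of finite rank with range in $L^\infty(\Omega)$ and $Pf\neq0$, choose one of least rank. Let $Q\in\CK_0$ be self-adjoint. The eigenprojections of $PQP$ on the range of $P$ are linear combinations of $P$ and powers of $PQP$. They belong to $\CK$ and add up to $P$. By minimality, $PQP$ is a scalar multiple of $P$. By linearity, this holds for every $Q\in\CK_0$.

Assume that the range of $P$ contains orthonormal vectors $v$ and $w$. Then $\langle Qv,w\rangle=0$ for all $Q\in\CK_0$, which means that $w\otimes\bar v\perp\CK$. Now $K_vw$ is a cubic convolution with $w$ at the vertex $\vec01$ and $\bar v$ at its nonzero neighbors. It vanishes by Lemma~\ref{lem:edge}. Hence
\[
\norm v_{U(d+1)}^{2^{d+1}}=\langle K_vv,v\rangle=\langle K_vw,w\rangle=0.
\]
This is~\eqref{eq:edge} with $a=b=v$, so $v\otimes\bar v\perp\CK$. But $\langle P,v\otimes\bar v\rangle=1$, a contradiction. Thus $P=v\otimes\bar v$ has rank one. Then $v$ is pure and $\langle f,v\rangle\neq0$, contrary to $f\in H_0$. This proves (1).

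For the pointwise operations, $\CK_0$ is a unital algebra of bounded functions that is closed under conjugation. The orthogonal projection on $\CK$ is thus a conditional expectation. Let $v\in W$ be pure. By (2), this projection sends $f\otimes\bar v$ to $P_Wf\otimes\bar v$. Therefore $\norm{P_Wf}_\infty\norm v_\infty\leq\norm f_\infty\norm v_\infty$, which is the first inequality in (3). For a finite set $\CW$ of components, endowed with counting measure, the map $f\mapsto(P_Wf)_{W\in\CW}$ is now a contraction from $L^q(\Omega)$ to $L^q(\Omega\times\CW)$ for $q=2$ and $q=\infty$. The Riesz-Thorin Theorem gives the second inequality.
\end{proof}

\section{Results of uniform approximation}

\subsection{The decomposition theorems}
We can now state our main result.

\begin{theorem}\label{th:main}
Let $d\geq2$ and $p>p_d$. There is a constant $c=c(d,p)$, and for each $0<\delta\leq1$ a constant $C=C(d,p,\delta)$, with the following property. Let $Z$ be a compact abelian group and let $\phi=\CD_{d+1}(f_\ve\colon\ve\in\wt V_{d+1})$, where $\norm{f_\ve}_p\leq1$ for all $\ve$. Then there exist an almost uniform partition $(X_1,\dots,X_m)$ of $Z$ and functions $\phi_i^{(t)}$ such that
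\begin{enumerate}
\item $m\leq\exp(c\,\delta^{-1/d})$;
\item $\norm{\phi_i^{(t)}}_\infty\leq1$ and $\norm{\phi_i^{(t)}}_{A(d)}\leq C$ for all $i$ and $t$;
\item for all $x,t\in Z$,
\[
\Bigl|\phi(x+t)-\sum_{i=1}^m1_{X_i}(x)\phi_i^{(t)}(x)\Bigr|\leq\delta.
\]
\end{enumerate}
\end{theorem}

Up to the value of $c$, the number of cells cannot be reduced. This remains so for bounded functions, arbitrary partitions, and errors measured in $L^2$.

\begin{theorem}\label{th:lower}
Let $d\geq2$ and $0<\delta\leq(10\cdot2^{d+2})^{-d}$. Assume that $M$ and $C$ have the following property: for every finite abelian group $Z$ and every $f$ on $Z$ with $|f|\leq1$, the function $\phi=\CD_{d+1}f$ satisfies~\eqref{eq:HK} for some partition into at most $M$ sets, some $\rho$ with $\norm\rho_2\leq\delta$, and some $\phi_i^{(t)}$ with $\norm{\phi_i^{(t)}}_{A(d)}\leq C$. Then
\[
M\geq\tfrac34\exp\bigl(\delta^{-1/d}/80\bigr).
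\]
\end{theorem}

With more cells, the approximating functions can be taken in the unit ball of $A(d)$. The example $\phi=1$ shows that no smaller constant works for all $\delta$.

\begin{theorem}\label{th:one}
Let $d\geq1$ and $0<\delta\leq1$. Let $\phi=\CD_{d+1}(f_\ve)$, where $\norm{f_\ve}_{2^d}\leq1$ for all $\ve$. Then $Z$ has a partition into at most $\exp(O(\delta^{-2}))$ sets that are $(\delta,1)$-good for $\phi$. If $d\geq2$, it also has an almost uniform partition into at most $\exp(O(\delta^{-2}))$ sets that are $(\delta,O(1))$-good.
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} fails for $p<p_d$. On a group of order $n$, the function $f=n^{1/p}1_{\{0\}}$ has $\norm f_p=1$, while $\CD_{d+1}f(0)=n^{(d+1)(p_d/p-1)}$ is unbounded.
\end{remark}

\begin{remark}\label{rem:original}
Theorem~\ref{th:one} gives the theorem of Host and Kra, exactly as they state it, with $C=1$ and $M\leq\exp(O(\delta^{-2}))$ for all $d\geq1$. Start from a partition into $m$ sets that are $(\delta/2,1)$-good, and let $m'=\lceil8m/\delta^2\rceil$. If $|Z|\leq m'$, use singletons. Otherwise cut the $m$ sets consecutively into $m'$ almost uniform cells. The cells that are not contained in one good set have total measure at most $2m/m'$. On these take $\phi_i^{(t)}=0$ and $\rho=1$, and elsewhere take $\rho=\delta/2$.
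\end{remark}

\begin{remark}
For $d=1$, the bound in Remark~\ref{rem:original} is optimal. Let $q=\lfloor(8\delta)^{-2}\rfloor$, $Z=\F_2^q$, and $f(x)=q^{-1/2}\sum_j(-1)^{x_j}$, so that $\norm f_2=1$ and $\phi=\CD_2f=f/q$. If $x$ and $x'$ are at Hamming distance $r$, then $\sup_t|\phi(x+t)-\phi(x'+t)|=2rq^{-3/2}$. Since $A(1)$ consists of constants, each set $X_i\cap\{\rho\leq2\delta\}$ has diameter at most $2\delta q^{3/2}\leq q/4$. By Hoeffding's Inequality, its measure is at most $e^{-q/8}$. Hence $M\geq\frac34e^{q/8}$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:main}}

\subsection*{a) Reductions}
By Lemma~\ref{lem:equal} of the appendix, it suffices to cover $Z$ by $\exp(O(\delta^{-1/d}))$ sets that are $(\delta,C)$-good. We may assume that $p$ is finite. Set
\[
\eta=\delta/8,\qquad B=\eta^{-1/d},\qquad\tau=B^{-(d+1)},
\]
so that $\tau B=\tau^{d/(d+1)}=\eta$.

We have $\norm{f_\ve1_{|f_\ve|>L}}_{p_d}\leq L^{1-p/p_d}$. By Lemma~\ref{lem:Lp}, there is $L=(2/\delta)^{O(1)}$ such that replacing each $f_\ve$ by $f_\ve1_{|f_\ve|\leq L}$ changes $\phi$ by at most $\eta$ at every point. We may thus assume that
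\[
|f_\ve|\leq L\quad\text{and}\quad\norm{f_\ve}_{p_d}\leq1,
\]
and look for $(7\eta,C)$-good sets. Note that $|\phi|\leq1$.

We show that $Je^{(d+1)B}$ such sets suffice for some $C$, where $J=(2/\delta)^{O(1)}$ is defined in step c) and depends only on $d$, $p$, and $\delta$. This number is $\exp(O(\delta^{-1/d}))$. Suppose that no $C$ works. For every $n$, choose a group $Z_n$ and a family $(f_{\ve,n})$ for which $C=n$ fails. We apply Section~\ref{sec:kernels} to these sequences and omit the index $n$. The kernel $K$ of the family belongs to $\CK_0$, and $\phi=Kf_*$.

\subsection*{b) The size of the components}
For each component $W$, choose a sequence $g_W$ that represents $P_Wf_*$ and is bounded by $L$. Put
\[
\phi_W=Kg_W,\qquad a_W=\unorm{\phi_W}.
\]
Thus $\phi_W$ is the cubic convolution with $g_W$ in place of $f_*$. Order $\wt V_{d+1}$, starting with $\vec01$, so that each later vertex is adjacent to an earlier one. Going through the later vertices in this order, replace the real function $f_\ve$ by $P_Wf_\ve$ if $\ve$ is odd, and by $\overline{P_Wf_\ve}$ if $\ve$ is even. By Proposition~\ref{prop:components}(2) and Lemma~\ref{lem:edge}, each replacement changes the convolution by a sequence with $\unorm\cdot=0$. Lemma~\ref{lem:Lp} now gives
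\[
a_W\leq\prod_{\ve\in\wt V_{d+1}}\norm{P_Wf_\ve}_{p_d}.
\]
As $p_d>2$, H\"older's Inequality and Proposition~\ref{prop:components}(3) yield
\begin{equation}\label{eq:summable}
\sum_Wa_W^{1/(d+1)}\leq\prod_\ve\Bigl(\sum_W\norm{P_Wf_\ve}_{p_d}^{p_d}\Bigr)^{1/(2^{d+1}-1)}\leq1.
\end{equation}
Let $\CW=\{W\colon a_W>\tau\}$. By~\eqref{eq:summable}, we have $|\CW|\leq B$ and $\sum_{W\notin\CW}a_W\leq\eta$.

The kernel $K'(x,y)=\E_\vs\,G_1(x)(\vs)G_1(y)(\vs)$ belongs to $\CK_0$ by~\eqref{eq:gram}. For bounded $g$, the Cauchy-Schwarz Inequality in the variable $\vs$ gives
\[
\unorm{Kg}\leq L^{2^d-1}\langle K'g,g\rangle^{1/2}.
\]
The seminorm $g\mapsto\unorm{Kg}$ therefore extends continuously to $H$, and it vanishes on $H_0$ by Proposition~\ref{prop:components}(1). Expanding $f_*$ into its components, we obtain
\begin{equation}\label{eq:tail}
\Bigl\|\phi-\sum_{W\in\CW}\phi_W\Bigr\|_{\mathrm u}\leq\eta.
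\end{equation}

\subsection*{c) Functions without common zeros}
For $W\in\CW$, let $v=g_W/L$ and $c_W=K_vv=\CD_{d+1}v$. Then $|c_W|\leq1$. By Lemma~\ref{lem:control}(1), we have $\tau<a_W\leq L^{2^{d+1}-1}\norm v_{U(d+1)}$, and so
\[
\norm{c_W}_2\geq\norm v_{U(d+1)}^{2^{d+1}}>\gamma,\quad\text{where }\gamma=\bigl(\tau L^{1-2^{d+1}}\bigr)^{2^{d+1}}.
\]
Splitting $v$ into real and imaginary parts and using Lemma~\ref{lem:level}, we see that on each $Z_n$ the function $|c_W|^2$ is a sum of $O(1)$ elements of $\CC_d$. Proposition~\ref{prop:sample} provides an integer $N=(2/\delta)^{O(1)}$, depending only on $d$ and $\gamma$, and for almost all $n$ points $u_{W,1},\dots,u_{W,N}\in Z_n$, such that
\begin{equation}\label{eq:nonzero}
\frac1N\sum_{l=1}^N|c_W(x+u_{W,l})|^2\geq\gamma^2/4\quad\text{for every }x\in Z_n.
\end{equation}
For the other values of $n$, choose the points arbitrarily. Let $J=\lceil B\rceil N$ and define
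\[
\chi_{W,j}(x)=\sum_{l=1}^Nj^{\,l-1}c_W(x+u_{W,l})\qquad(1\leq j\leq J).
\]
For fixed $x$, these are the values at $j$ of at most $B$ nonzero polynomials of degree less than $N$. Together these polynomials have fewer than $J$ roots. By~\eqref{eq:nonzero}, their coefficient vectors lie in the compact set $\{z\in\C^N\colon\gamma/2\leq\max_l|z_l|\leq1\}$. Hence there is $\kappa>0$, independent of $n$, such that for almost all $n$,
\begin{equation}\label{eq:kappa}
\text{every $x\in Z_n$ has some $j\leq J$ with $|\chi_{W,j}(x)|\geq\kappa$ for all $W\in\CW$.}
\end{equation}

Both $\phi_W$ and $\chi_{W,j}$ are images of $g_W$ under elements of $\CK_0$. For $K_1,K_2,S\in\CK_0$, identity~\eqref{eq:sandwich} gives
\[
\unorm{K_1g_W\otimes\overline{K_2g_W}-K_1\circ S\circ K_2^*}\leq\unorm{K_1}\unorm{K_2}\norm{g_W\otimes\overline{g_W}-S}_2.
\]
Since $g_W\otimes\overline{g_W}\in\CK$, the right hand side can be made arbitrarily small. We conclude that
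\begin{equation}\label{eq:approx}
\phi_W\otimes\overline{\chi_{W,j}}\text{ and }\chi_{W,j}\otimes\overline{\chi_{W,j}}\text{ lie in the $\unorm\cdot$-closure of }\CK_0.
\end{equation}

\subsection*{d) The cells}
Let $m_W=\lceil a_W/\tau\rceil$ for $W\in\CW$. Let $j\leq J$ and let $\zeta=(\zeta_W)_{W\in\CW}$, where each $\zeta_W$ is an $m_W$-th root of unity. Define $X_{j,\zeta}$ to be the set of $x\in Z_n$ such that, for all $W\in\CW$,
\[
|\chi_{W,j}(x)|\geq\kappa\quad\text{and}\quad\Bigl|\frac{\chi_{W,j}(x)}{|\chi_{W,j}(x)|}-\zeta_W\Bigr|\leq\frac\pi{m_W}.
\]
By~\eqref{eq:kappa}, these sets cover $Z_n$ for almost all $n$. With $y_W=(a_W/\tau)^{1/(d+1)}$, we have $m_W\leq2y_W^{d+1}\leq e^{(d+1)y_W}$. By~\eqref{eq:summable}, $\sum y_W\leq B$. The number of sets is thus at most $Je^{(d+1)B}$.

It remains to show that they are good. Fix $j$ and $\zeta$, and put
\[
\Psi^{(t)}(x)=\sum_{W\in\CW}\zeta_W\,\frac{\phi_W(x+t)\overline{\chi_{W,j}(x)}}{\max(|\chi_{W,j}(x)|,\kappa)}.
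\]
For $x\in X_{j,\zeta}$, the term indexed by $W$ differs from $\phi_W(x+t)$ by at most $\pi|\phi_W(x+t)|/m_W$. Also $\sum_{W\in\CW}\pi a_W/m_W\leq\pi\tau B=\pi\eta$. Since $1+\pi<5$, it follows from~\eqref{eq:tail} that for almost all $n$,
\[
|\phi(x+t)-\Psi^{(t)}(x)|\leq5\eta\qquad(x\in X_{j,\zeta},\ t\in Z_n).
\]
This remains true when $\Psi^{(t)}$ is replaced by its real part, truncated to $[-1,1]$. The resulting function is a continuous function $\Theta$ of the finitely many bounded quantities $\phi_W(x+t)\overline{\chi_{W,j}(x)}$ and $|\chi_{W,j}(x)|^2$. Here $\Theta$ takes values in $[-1,1]$, may be taken to be defined for all complex arguments, and does not depend on $n$ or $t$.

By~\eqref{eq:approx} and the uniform continuity of $\Theta$ on bounded sets, we can replace these quantities by functions whose $A(d)$ norms are bounded independently of $n$ and $t$, at the cost of a uniform error $\eta$ for almost all $n$. By the Weierstrass Theorem, at the cost of another $\eta$, we can replace $\Theta$ by a real polynomial in the real and imaginary parts of its arguments that is bounded by $1$ on the relevant compact set. As $A(d)$ is an algebra, $X_{j,\zeta}$ is $(7\eta,C)$-good for a constant $C$ independent of $n$.

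There are finitely many pairs $(j,\zeta)$, so one constant $C$ serves all of them for almost all $n$. Taking such an $n\geq C$ contradicts the choice made in step a).\qed

\subsection{Proof of Theorem~\ref{th:lower}}

\subsection*{a) The example}
Let $q$ be the largest power of $2$ not exceeding $(24\delta)^{-1/d}$. Then $q\geq\delta^{-1/d}/10\geq2^{d+2}$. On $Y=(\F_2^n)^d$, consider the polynomial $P(y)=\sum_{i=1}^ny_{1,i}\cdots y_{d,i}$ of degree $d$. Gowers norms are multiplicative under tensor products, and so $\norm{(-1)^P}_{U(d)}=\theta^n$. Here $\theta<1$, because the $d$-th derivative of $y_1\cdots y_d$ is not identically zero. In particular $|\E(-1)^P|\leq\theta^n$. We let $n\to\infty$, and all terms $o(1)$ below are uniform in the other variables.

Let $Z=\F_q^2\times Y^{\F_q}$, with projection $\pi$ on $\F_q^2$. For $j\in\F_q$, let $\sigma_j$ be the function $(-1)^P$ of the $j$-th copy of $Y$, and write $\sigma=(\sigma_j)_j$. Let $E_j\subset\F_q^2$ be the line of slope $j$ through the origin, with the origin removed. The sets $E_j$ are disjoint, so
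\[
f=\sum_{j\in\F_q}(1_{E_j}\circ\pi)\,\sigma_j
\]
satisfies $|f|\leq1$.

Expand $\phi=\CD_{d+1}f$ by assigning an index $j$ to each vertex of $\wt V_{d+1}$. If the assignment is not constant, two adjacent vertices have different indices, and Lemma~\ref{lem:control}(2) bounds the corresponding term by $\theta^n$. Moreover, $\CD_{d+1}\sigma_j=\sigma_j$. Hence
\begin{equation}\label{eq:example}
\phi(x)=\beta\sum_j\sigma_j(x)+o(1)\quad\text{when }\pi(x)=0,
\end{equation}
where $\beta=\CD_{d+1}1_{E_j}(0)$ does not depend on $j$. The points $t_1,\dots,t_{d+1}$ all lie on the line $E_j\cup\{0\}$ with probability $q^{-(d+1)}$. Given this event, each $\ve\cdot\vt$ with $\ve\neq\vec0$ vanishes with probability $1/q$. Therefore $\beta\geq q^{-(d+1)}/2$.

\subsection*{b) Averaging the approximations}
Take a decomposition of $\phi$ as in the statement. For some $i$, the set $X=X_i\cap\{\rho\leq2\delta\}$ has measure at least $3/(4M)$. For $s\in\{\pm1\}^{\F_q}$, define
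\[
w_{s,t}(x)=q^2\,1_{\pi(x+t)=0}\prod_j\bigl(1+s_j\sigma_j(x)\sigma_j(x+t)\bigr),\qquad\Psi_s=\E_t\,w_{s,t}\phi_i^{(t)}.
\]
As a function of $x$, the weight $w_{s,t}$ is a sum of $q^22^q$ functions $(-1)^Q$ with $\deg Q\leq d-1$. Each of these equals its own dual function of level $d$, and thus $\norm{\Psi_s}_{A(d)}\leq q^22^qC$.

The weights are nonnegative, and $\E_tw_{s,t}(x)=1+o(1)$. If $w_{s,t}(x)\neq0$, then $\pi(x+t)=0$ and $\sigma_j(x+t)=s_j\sigma_j(x)$ for all $j$. By~\eqref{eq:example}, for large $n$ we have
\begin{equation}\label{eq:closed}
|\Psi_s(x)-\beta\,s\cdot\sigma(x)|\leq3\delta\quad\text{for all }s\text{ and all }x\in X.
\end{equation}

\subsection*{c) Independence}
Write $\Psi=(\Psi_s)_s$. Pass to a subsequence along which the law of $(\sigma,\Psi)$ converges weakly to a measure $\lambda$. A nonempty product of distinct functions $\sigma_j$ has $U(d)$ norm at most $\theta^n$, while a fixed polynomial in $\Psi$ has bounded $A(d)$ norm. By~\eqref{eq:Ad}, under $\lambda$ the first variable is uniform on $\{\pm1\}^{\F_q}$ and independent of the second.

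Let $\Gamma$ be the closed set of pairs $(\sigma,\Psi)$ satisfying the inequalities in~\eqref{eq:closed}. Then $\lambda(\Gamma)\geq3/(4M)$. Suppose that $(\sigma,\Psi)$ and $(\sigma',\Psi)$ both lie in $\Gamma$. Taking $s=\sigma$ shows that the Hamming distance between $\sigma$ and $\sigma'$ is at most
\[
3\delta/\beta\leq6\delta q^{d+1}\leq q/4.
\]
By Hoeffding's Inequality, every fiber of $\Gamma$ has uniform measure at most $e^{-q/8}$. Hence $3/(4M)\leq e^{-q/8}$, which proves the theorem.\qed

\subsection{Proof of Theorem~\ref{th:one}}
Apply Proposition~\ref{prop:module} with $\eta=\delta/5$, and let $r=\lceil4/\eta^2\rceil\leq N$. Identify $\{1,\dots,N\}$ with the field $\F_N$, and fix distinct elements $c_1,\dots,c_r$ of this field.

A \emph{label} consists of two elements $a,b\in\F_N$ and integers $z_1,\dots,z_r$ with $\sum|z_i|\leq(1+2\eta)r$. The number of labels is at most $N^22^r\binom{3r}r\leq\exp(O(\delta^{-2}))$. Given a label, put $j_i=a+bc_i$ and
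\[
\psi^{(t)}(x)=\frac1{(1+2\eta)r}\sum_{i=1}^rz_iK(x+t,x+u_{j_i}).
\]
By Section~\ref{subsec:factor}, $\norm{\psi^{(t)}}_\infty\leq\norm{\psi^{(t)}}_{A(d)}\leq1$. The closed set of points $x$ such that $|\phi(x+t)-\psi^{(t)}(x)|\leq\delta$ for all $t$ is therefore $(\delta,1)$-good. We show that these sets cover $Z$.

Fix $x\in Z$. Choose $a$ and $b$ independently and uniformly, so that the indices $j_i$ are uniform and pairwise independent. Using independent coins, round $h(x+u_{j_i})$ up or down to an integer $z_i$ in a way that preserves its conditional mean. By~\eqref{eq:module},
\[
\mathbf E|z_i|=\frac1N\sum_j|h(x+u_j)|\leq1+\eta,\qquad\mathbf Ez_i^2\leq1+\eta+\tfrac14\leq2.
\]
The vectors $\bigl(z_iG_1(x+u_{j_i}),|z_i|\bigr)\in L^2(Z^d)\oplus\R$ are pairwise independent and have second moment at most $4$. For some outcome, their average is within $2/\sqrt r\leq\eta$ of their common mean. This outcome is a label, and by~\eqref{eq:module} it satisfies
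\[
\Bigl\|F-\frac1r\sum_iz_iG_1(x+u_{j_i})\Bigr\|\leq3\eta.
\]
Pairing with $G_0(x+t)$ gives $|\phi(x+t)-(1+2\eta)\psi^{(t)}(x)|\leq3\eta$ for all $t$. Hence $|\phi(x+t)-\psi^{(t)}(x)|\leq5\eta=\delta$. This proves the first assertion, and the second follows from Lemma~\ref{lem:equal}.\qed

\section{Further directions}

Theorem~\ref{th:main} optimizes the number of cells and Theorem~\ref{th:one} optimizes the norm of the approximating functions. We have not achieved both at once. For $d\geq2$, can one have $\exp(O(\delta^{-1/d}))$ cells with $C$ bounded, or polynomial in $1/\delta$? The components of Section~\ref{sec:kernels} treat functions of lower order in the same way however large their $A(d)$ norms are, and this is why our argument gives no information on $C$.

We also leave open the endpoint $p=p_d$. The function $\phi$ is still bounded there, but the $f_\ve$ may concentrate on a subgroup of large index, and truncation is no longer available.

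\appendix
\section{Almost uniform partitions}

Since no exceptional set is allowed, the pieces left over when cells are cut to equal size cannot be discarded. We attach them to parts of the largest cell from which a character separates them.

\begin{lemma}\label{lem:equal}
Let $d\geq2$. If $Z$ is covered by $m$ sets that are $(\delta,C)$-good for $\phi$, then it has an almost uniform partition into at most $160m^2$ sets that are $(\delta,O(C))$-good for $\phi$.
\end{lemma}

\begin{proof}
Let $m'=160m^2$. If $|Z|\leq m'$, use singletons. Otherwise, we may assume that the good sets $X_1,\dots,X_m$ are disjoint and that $\mu(X_1)\geq1/m$. Let $\psi_i^{(t)}$ be the associated functions. By Parseval's Identity, at most $4m$ characters have an average on $X_1$ of modulus greater than $1/2$. Choose a character $\xi$ that is not one of them.

Divide the unit circle into eight equal arcs. Call an arc $I$ heavy if $\mu(X_1\cap\xi^{-1}I)\geq\mu(X_1)/80$. There are two nonadjacent heavy arcs $I_0$ and $I_1$. Otherwise all heavy arcs would lie in a quarter of the circle, and the average of $\xi$ on $X_1$ would have modulus at least $0.9/\sqrt2-0.1>1/2$.

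Partition the circle into two arcs $T_0$ and $T_1$ such that $T_k$ is at angular distance at least $\pi/8$ from $I_k$. Choose smooth functions $\theta_k$ from the circle to $[0,1]$, equal to $1$ on $T_k$ and to $0$ on $I_k$. The $\ell^1$ norms of their Fourier coefficients can be bounded by an absolute constant. Since $d\geq2$, every character of $Z$ is its own dual function of level $d$. Therefore $\norm{\theta_k\circ\xi}_{A(d)}=O(1)$.

Put $B_k=X_1\cap\xi^{-1}I_k$, and $Y_{i,k}=X_i\cap\xi^{-1}T_k$ for $i\geq2$. The functions
\[
(\theta_k\circ\xi)\,\psi_i^{(t)}+(1-\theta_k\circ\xi)\,\psi_1^{(t)}
\]
show that $Y_{i,k}\cup B_k$ is $(\delta,O(C))$-good.

List the measures of the cells of an almost uniform partition into $m'$ sets. Each is at most $2/m'$. Go through the sets $Y_{i,k}$, cutting from each of them cells with the successive measures in the list. When the remainder of $Y_{i,k}$ is nonempty but too small, complete it to a cell with unused points of $B_k$. This requires measure at most $2m/m'=1/(80m)$ from each $B_k$, which is available. What is left at the end is a subset of $X_1$ of positive measure, and we cut it into the remaining cells.
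\end{proof}

\end{document}
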